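\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Cohomology of Iwahori--Hecke algebras]{A finite generation theorem for\\ the cohomology of Iwahori--Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\He$ be an Iwahori--Hecke algebra of a Coxeter group of finite rank, with arbitrary parameters in a commutative Noetherian ring. We construct finitely many explicit Hochschild classes over which the cohomology of $\He$ is finitely generated, for all coefficients that are finitely generated over the ground ring. In particular, the Evens--Venkov theorem holds for the Hecke algebras of all finite Coxeter groups in every characteristic. We also determine the first positive degree in which the trivial module has nonzero cohomology, extending a vanishing theorem of Akita for Coxeter groups.
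\end{abstract}

\maketitle

\section{Introduction}
The group ring of a Coxeter group $W$ belongs to a family of algebras, the Iwahori--Hecke algebras of $W$, obtained by replacing the relations $s^2=1$ with arbitrary quadratic relations $T_s^2=u_sT_s+v_s$. The (co)homology of $W$ is thus one instance of the (co)homology of Hecke algebras. For the groups there are results which hold regardless of type. Howlett \cite{howlett} and Boyd \cite{boyd} computed the second and third integral homology. Akita \cite{akita} proved that $H_k(W,\Z_{(p)})=0$ for $1\leq k\leq 2(p-2)$ if $p$ is an odd prime and $W$ is $p$-free, that is, if no product of two Coxeter generators has finite order divisible by $p$. Most fundamentally, the mod $p$ cohomology ring of $W$ is finitely generated, by theorems of Evens \cite{evens}, Venkov \cite{venkov} and Quillen \cite{quillen}.

For Hecke algebras even this last property has been missing. The classical proofs use tensor products of modules or unitary embeddings, and a Hecke algebra in general has neither. Benson, Erdmann and Mikaelian \cite{bem} and Linckelmann \cite{linckelmann} proved finite generation over fields of characteristic zero for type $A$, and for types $B$ and $D$ when the parameter is not a root of unity of even order. To the best of our knowledge, the question has remained open in general for the other parameters, for the exceptional types, and in positive characteristic even for type $A$ (see \S\ref{sec-known}). The purpose of this paper is to settle it for all Hecke algebras:

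\begin{thm}\label{main-thm}
Let $W$ be a Coxeter group of finite rank, and let $N$ be the largest rank of a finite parabolic subgroup of $W$. Let $\He$ be a Hecke algebra of $W$ over a commutative Noetherian ring $R$. There are classes
\[
z_j\in\HH^{2j}(\He)\qquad(1\leq j\leq N)
\]
such that the following are finitely generated modules over the polynomial ring $R[z_1,\dots,z_N]$:
\begin{enumerate}
\item $\HH^*(\He,B)$, for every $\He$-bimodule $B$ which is finitely generated over $R$;
\item $\Ext^*_{\He}(M,M')$, for all $\He$-modules $M,M'$ which are finitely generated over $R$, with $M$ projective over $R$.
\end{enumerate}
In particular, if $W$ is finite, then $\HH^*(\He)$ is a finitely generated $R$-algebra.
\end{thm}

The parameters need not be equal or invertible, so $0$-Hecke algebras and nil-Coxeter algebras are included. The theorem provides support varieties for all finite dimensional modules over Hecke algebras, and we will show that these are stratified by the finite parabolic subgroups.

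The classes $z_j$ also account for the vanishing range in Akita's theorem. Suppose that $R$ is a field $\F$ and that the quadratic relations are $(T_s-q_s)(T_s+1)=0$. The character $\chi(T_s)=q_s$ defines the \emph{trivial module} $\F$. For a finite parabolic subgroup $W_I$, put $W_I(q)=\sum_{w\in W_I}\chi(T_w)$.

\begin{thm}\label{vanishing-thm}
Let $r$ be the least rank of a finite parabolic subgroup $W_I$ with $W_I(q)=0$ in $\F$, and let $r=\infty$ if there is none. Then $\Ext^k_{\He}(\F,\F)=0$ holds for $1\leq k\leq 2(r-1)$. If $r$ is finite, then $\Ext^k_{\He}(\F,\F)\neq0$ for $k=2r-1$ and $k=2r$.
\end{thm}

For $q_s=1$, $\F=\Z/p$ and $W$ $p$-free we have $r\geq p-1$, and Akita's theorem follows.

The proof of Theorem \ref{main-thm} has two steps, and neither uses the classification of finite Coxeter groups. One is an induction on the number of generators, modelled on the argument in \cite{akita}. For finite $W$, the sphere on which $W$ acts yields an Euler class $z_N$, and modulo $z_N$ the cohomology of $\He$ is controlled by proper parabolic subalgebras. For the induction to close, the Euler classes of these subalgebras have to be extended to $\He$. This is the other step and the main point of the paper. The extensions are given by an explicit pairing on a two-sided version of the Davis complex, and they take the place of the Chern classes in Venkov's proof.

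In \S\ref{sec-prelim} we recall the facts we need and review earlier work. The two-sided Davis complex is constructed in \S\ref{sec-complex}, and Theorem \ref{main-thm} is proved in \S\ref{sec-proof}. The final section \S\ref{sec-consequences} treats support varieties and contains the proof of Theorem \ref{vanishing-thm}.

\begin{notation}
Unadorned tensor products are over $R$. Modules are right modules unless otherwise stated, and $R$ acts centrally on bimodules. Since $\He$ is free over $R$, the Hochschild cohomology $\HH^*(\He,B)$ is $\Ext^*(\He,B)$ in the category of $\He$-bimodules. We write $\HH^*(\He)=\HH^*(\He,\He)$ and $R[z]=R[z_1,\dots,z_N]$.
\end{notation}

\section{Preliminaries}\label{sec-prelim}
\subsection{Coxeter groups}
Our references are \cite{bourbaki,davis,humphreys}. Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\ell$ be its length function. For $I\subseteq S$, the \emph{parabolic subgroup} $W_I$ is the subgroup generated by $I$, and its rank is $|I|$. We call $I$ \emph{spherical} if $W_I$ is finite. The following facts are standard.
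\begin{itemize}
\item A coset $W_Iw$ has a unique shortest element $d$, and $\ell(yd)=\ell(y)+\ell(d)$ for $y\in W_I$. The same holds for left cosets. A double coset $W_JwW_I$ has a unique shortest element $d$, and each of its elements can be written as $ydy'$ $(y\in W_J,\ y'\in W_I)$ with the lengths adding.
\item If $I$ is spherical, the longest element $w_I$ of $W_I$ is an involution, $w_IIw_I=I$, and $\ell(w_Iy)=\ell(w_I)-\ell(y)$ for $y\in W_I$.
\item For $w\in W$, the set $D(w)=\{s\in S\mid \ell(sw)<\ell(w)\}$ is spherical, and $w$ is the longest element of $W_Iw$ if and only if $I\subseteq D(w)$.
\end{itemize}
If $I$ is spherical and $\sigma=W_Id$ is a coset with shortest element $d$, we denote its longest element $w_Id$ by $m_\sigma$. Note that
\begin{equation}\label{length}
\ell(m_\sigma w^{-1})=\ell(m_\sigma)-\ell(w)\qquad(w\in\sigma).
\end{equation}

Fix a total order on $S$. If $L=I\sqcup\{s\}$, put $[L:I]=(-1)^i$, where $i$ is the number of elements of $I$ smaller than $s$. For spherical subsets $I,J$, let
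\[
C(J,I)=\{d\in W\mid d\text{ is the shortest element of }W_Jd,\ \ dId^{-1}=J\}.
\]
For $d\in C(J,I)$ we have $W_Jd=dW_I$, and hence $d^{-1}\in C(I,J)$. We write $\sgn_I(d)$ for the sign of the bijection $s\mapsto dsd^{-1}$ between the ordered sets $I$ and $J$.

The next lemma expresses the fact that the facets of a Coxeter polytope come in opposite pairs.

\begin{lem}\label{two-facets}
Let $I$ and $L$ be spherical with $|L|=|I|+1$, and let $\tau\in W_L\backslash W$. Then
\[
\sum_{(J,d)}[L:J]\,(-1)^{\ell(d)}\sgn_I(d)=0,
\]
where $(J,d)$ runs over the pairs with $J\subset L$ and $d\in\tau\cap C(J,I)$.
\end{lem}
\begin{proof}
We first observe, for any $J\subseteq S$:
\begin{equation}\label{simple}
\text{if $g$ is shortest in $W_Jg$ and $gW_Ig^{-1}\subseteq W_J$, then $gIg^{-1}\subseteq J$.}
\end{equation}
Indeed, for $s\in I$ we have $\ell(gsg^{-1})+\ell(g)=\ell(gs)\leq\ell(g)+1$.

Let $g$ be the shortest element of $\tau$. If the sum is not empty, then $gW_Ig^{-1}\subseteq W_L$, so $I_0=gIg^{-1}$ is a subset of $L$. For $y\in W_L$, we have $yg\in C(J,I)$ if and only if $y\in C(J,I_0)$, and the signs are multiplicative. So we may assume that $\tau=W_L$ and $L=I\sqcup\{s\}$.

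Consider the geometric representation of $W_L$, with its invariant inner product, its basis of unit simple roots $\alpha_t$ $(t\in L)$ and the dual basis $\varpi_t$. Let $(J,d)$ be a pair in the sum, and write $L=J\sqcup\{t\}$. The vector $d^{-1}\varpi_t$ is fixed by $W_I$, so $d^{-1}\varpi_t=c\,\varpi_s$ with $c\neq0$.

Each sign of $c$ occurs for exactly one pair. To see this, recall that each of the vectors $\pm\varpi_s$ is conjugate to a unique vector in the closed fundamental chamber, and that the stabilizer of the latter is a parabolic subgroup $W_J$ \cite[\S1.12]{humphreys}. As $W_J$ is conjugate to $W_I$, we have $L=J\sqcup\{t\}$ for some $t$, and the vector is a positive multiple of $\varpi_t$. The elements carrying $\pm\varpi_s$ to it form one coset of $W_J$, whose shortest element lies in $C(J,I)$ by \eqref{simple}.

Now $d$ maps $\alpha_{s_0}$ to $\alpha_{ds_0d^{-1}}$ for $s_0\in I$, because $\ell(ds_0)>\ell(d)$. The coefficient of $\alpha_t$ in $d\alpha_s$ is $\langle\alpha_s,d^{-1}\varpi_t\rangle=c$. Therefore
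\[
(-1)^{\ell(d)}=\det d=[L:I]\,[L:J]\sgn_I(d)\,c.
\]
Thus $c=\pm1$, the term indexed by $(J,d)$ equals $[L:I]\,c$, and the two terms cancel.
\end{proof}

\subsection{Hecke algebras}\label{sec-hecke}
Let $u_s,v_s\in R$ $(s\in S)$ be such that $u_s=u_t$ and $v_s=v_t$ whenever $s$ and $t$ are conjugate in $W$. The \emph{Hecke algebra} $\He$ is the $R$-algebra with basis $T_w$ $(w\in W)$ in which
\[
T_xT_y=T_{xy}\quad\text{if }\ell(xy)=\ell(x)+\ell(y),\qquad T_s^2=u_sT_s+v_s
\]
(see \cite[\S7.1]{humphreys}). It has an anti-involution given by $T_w^*=T_{w^{-1}}$. For $I\subseteq S$, the elements $T_w$ $(w\in W_I)$ span a Hecke algebra $\He_I$ of $W_I$. The algebra $\He$ is free over $\He_I$ on either side, with basis indexed by the shortest coset representatives. The restriction of an $\He$-module $M$ to $\He_I$ is denoted by $M_I$.

If $W$ is finite and $R$ is a field, then $\He$ is a Frobenius algebra and hence self-injective. Indeed, when $\ell(x)+\ell(y)\leq\ell(w_S)$, the coefficient of $T_{w_S}$ in $T_xT_y$ is $1$ if $xy=w_S$ and $0$ otherwise, so this coefficient defines a nondegenerate form.

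\subsection{Known results for cohomology of Hecke algebras}\label{sec-known}
A finite dimensional algebra $A$ over a field is said to satisfy (Fg) if $\HH^*(A)$ is Noetherian and $\Ext_A^*(A/\rad A,A/\rad A)$ is finitely generated over it. Erdmann, Holloway, Snashall, Solberg and Taillefer \cite{ehsst} showed that much of the theory of support varieties for finite groups carries over to self-injective algebras with this property. The property is not automatic. It fails, for example, for the symmetric algebras of Liu and Schulz \cite{liu-schulz}.

Suppose that the field has characteristic zero and that $(T_s-q)(T_s+1)=0$, where $q$ is a root of unity of order $e\geq2$. Benson, Erdmann and Mikaelian \cite{bem} computed the cohomology ring of the trivial module in type $A$, and in types $B$ and $D$ for odd $e$. Linckelmann \cite{linckelmann} proved finite generation of the Hochschild cohomology in the same cases. Both papers rely on restriction to a parabolic subalgebra of type $A_{e-1}\times\cdots\times A_{e-1}$, which plays the part of an abelian Sylow subgroup. No such subalgebra is available in general. Support varieties in type $A$ and characteristic zero were developed by Nakano and Xiang \cite{nakano-xiang}, and the tame Hecke algebras of type $A$ were treated by Schroll and Snashall \cite{schroll-snashall}. Benson \cite{benson} determined the cohomology ring of the nil-Coxeter algebra $(u_s=v_s=0)$ of type $A$ and showed that it is Noetherian. Theorem \ref{main-thm} gives at once:

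\begin{cor}
Every Hecke algebra of a finite Coxeter group over a field satisfies \textup{(Fg)}.
\end{cor}

See also \cite{hepworth} for homological stability of Hecke algebras, and \cite{bergada} for finiteness properties of the cohomology of infinite Coxeter groups.

\section{The two-sided Davis complex}\label{sec-complex}
Analogues of the Coxeter complex for Hecke algebras are due to Deodhar \cite{deodhar}, Kato \cite{kato} and Mathas \cite{mathas}. A two-sided version for finite $W$ was given by Linckelmann and Schroll \cite{ls}, and related bimodule resolutions in the affine case appear in \cite{os}. The complex below is a dual form of that of \cite{ls}. We need it for arbitrary $W$ and arbitrary parameters, with explicit generators, so we give full proofs.

\subsection{The bimodules $A_I$}
Regard $\He\otimes\He$ as a bimodule by $a(x\otimes y)b=ax\otimes yb$. It is a free left module with basis $1\otimes T_w$ $(w\in W)$. For a spherical subset $I$, put
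\[
\omega_I=\sum_{y\in W_I}(-1)^{\ell(y)}\,T_{w_Iy^{-1}}\otimes T_y,\qquad A_I=\He\,\omega_I\,\He\subseteq\He\otimes\He.
\]
For example, $A_\varnothing=\He\otimes\He$ and $\omega_{\{s\}}=T_s\otimes1-1\otimes T_s$.

\begin{lem}\label{theta}
There is an automorphism $\theta_I$ of $\He_I$ such that $\theta_I(T_s)=u_s-T_{w_Isw_I}$ for $s\in I$. It satisfies $\theta_I^2=1$ and $\omega_Ih=\theta_I(h)\omega_I$ for $h\in\He_I$.
\end{lem}
\begin{proof}
Let $s\in I$ and $s'=w_Isw_I$. If $y\in W_I$ and $\ell(ys)>\ell(y)$, then $x=w_I(ys)^{-1}$ satisfies $w_Iy^{-1}=s'x$ and $\ell(s'x)>\ell(x)$. The terms of $\omega_I$ indexed by $y$ and $ys$ therefore add up to $\pm(T_{s'}\xi-\xi T_s)$, where $\xi=T_x\otimes T_y$. So $\omega_I$ lies in the image of $\lambda-\rho$, where $\lambda$ is left multiplication by $T_{s'}$ and $\rho$ is right multiplication by $T_s$. These two operators commute and satisfy the same quadratic equation, whence $(\lambda+\rho-u_s)(\lambda-\rho)=0$. This gives $\omega_IT_s=(u_s-T_{s'})\omega_I$, and so $\omega_I\He_I\subseteq\He_I\omega_I$.

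The coefficient of $1\otimes T_{w_I}$ in $\omega_I$ is $\pm1$, so $\He_I\omega_I$ is free on $\omega_I$. Thus the equation $\omega_Ih=\theta_I(h)\omega_I$ defines an algebra endomorphism $\theta_I$. Its square fixes the generators.
\end{proof}

For an $\He$-module $M$, let $M^{\theta_I}$ be the $\He_I$-module $M$ on which $h$ acts as $\theta_I(h)$. For a coset $\sigma=W_Id$ with shortest element $d$, put
\[
b_\sigma=(-1)^{\ell(d)}\omega_IT_d=\sum_{w\in\sigma}(-1)^{\ell(w)}\,T_{m_\sigma w^{-1}}\otimes T_w.
\]

\begin{lem}\label{basis}
Let $I\subseteq L$ be spherical.
\begin{enumerate}
\item $A_I$ is a free left $\He$-module with basis $b_\sigma$ $(\sigma\in W_I\backslash W)$.
\item The map $a\otimes b\mapsto a\omega_Ib$ is an isomorphism $\He^{\theta_I}\otimes_{\He_I}\He\to A_I$. Consequently $M\otimes_{\He}A_I\cong M^{\theta_I}\otimes_{\He_I}\He$ for every $\He$-module $M$.
\item $A_L\subseteq A_I$. More precisely, for $\tau\in W_L\backslash W$,
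\[
b_\tau=\sum_{\sigma\in W_I\backslash\tau}T_{m_\tau m_\sigma^{-1}}\,b_\sigma.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The map in (2) is well defined by Lemma \ref{theta}, and it is onto. Its source is a free left module on the elements $1\otimes T_d$, with $d$ shortest in $W_Id$, and these are sent to the elements $\pm b_\sigma$. The latter are linearly independent, since $b_\sigma$ involves $1\otimes T_w$ only for $w\in\sigma$ and has coefficient $\pm1$ at $w=m_\sigma$. This proves (1) and (2). For $w\in\sigma\subseteq\tau$, formula \eqref{length} gives $T_{m_\tau m_\sigma^{-1}}T_{m_\sigma w^{-1}}=T_{m_\tau w^{-1}}$, which proves (3).
\end{proof}

\subsection{The resolution}
Define a bounded complex of bimodules $X$ by
\[
X_j=\bigoplus_{\substack{I\text{ spherical}\\ |I|=j}}A_I\qquad(0\leq j\leq N).
\]
The component $A_L\to A_I$ of the differential $\partial$ is $[L:I]$ times the inclusion if $I\subset L$, and is zero otherwise. The multiplication $X_0=\He\otimes\He\to\He$ kills each $\omega_{\{s\}}$, so it is an augmentation. When $\He$ is the group ring, $R\otimes_{\He}X$ is the cellular chain complex of the Davis complex \cite{davis}.

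\begin{pro}\label{resolution}
The augmentation $X\to\He$ is a quasi-isomorphism.
\end{pro}
\begin{proof}
Filter $X$, as a complex of left modules, by assigning the weight $\ell(m_\sigma)$ to $b_\sigma$. The cosets $\sigma$ with $m_\sigma=w$ are the $W_Iw$ with $I\subseteq D(w)$. In Lemma \ref{basis}(3), the coset containing $m_\tau$ occurs with coefficient $1$, and the other cosets have smaller weight. So the associated graded complex is the direct sum over $w\in W$ of the augmented chain complexes of the simplices with vertex sets $D(w)$, with coefficients in $\He$. These are exact for $w\neq1$. Hence the inclusion of the weight zero part $\He\otimes1$ into $X$ is a quasi-isomorphism, and this part maps isomorphically onto $\He$.
\end{proof}

We will work with the complex of bimodules
\[
K=X\otimes_{\He}X
\]
and its augmentation $\mu\colon K\to\He$. Since $X$ consists of free left modules, $X\to\He$ is a homotopy equivalence of complexes of left modules. It follows that $K$ is also a resolution of $\He$ by free left modules, so that $1\otimes\mu\colon M\otimes_{\He}K\to M$ is a quasi-isomorphism for every complex of $\He$-modules $M$.

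For $U\subseteq S$, let $X^U$ and $K^U$ be the corresponding complexes for $\He_U$. The inclusion $X^U\subseteq X$ induces a map $\iota\colon K^U\to K$ of complexes of $\He_U$-bimodules, compatible with the augmentations.

\section{Proof of Theorem \ref{main-thm}}\label{sec-proof}
The proof is divided into the following two claims.

\begin{claim}\label{claim1}
For all Hecke algebras $\He$ and all $j\geq1$, there are bimodule maps $\zeta_j\colon K_{2j}\to\He$ with the following properties:
\begin{enumerate}
\item[(a)] $\zeta_j\partial=0$.
\item[(b)] For $U\subseteq S$, the composite $\zeta_j\iota$ is the map $\zeta_j$ of $\He_U$, followed by the inclusion $\He_U\subseteq\He$.
\item[(c)] If $W$ is finite of rank $N\geq1$, then $\zeta_N\colon K_{2N}\to\He$ is an isomorphism.
\end{enumerate}
\end{claim}
\begin{claim}\label{claim2}
Theorem \ref{main-thm} follows from Claim \ref{claim1}.
\end{claim}

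We begin with Claim \ref{claim2}, which shows how the three properties are used.

\subsection{Proof of Claim \ref{claim2}}\label{sec-induction}
In order to treat modules and bimodules together, fix an $R$-algebra $\Lambda$. In this subsection a \emph{module over $\He_U$} means a $(\Lambda,\He_U)$-bimodule, and $\Ext_U$ denotes $\Ext$ in the category of these.

By (a), $\zeta_j$ is a chain map $K\to\He[2j]$. For a complex $M$ of modules over $\He$, the maps
\[
M\xleftarrow{\ 1\otimes\mu\ }M\otimes_{\He}K\xrightarrow{\ 1\otimes\zeta_j\ }M[2j]
\]
define a morphism $z_j(M)\colon M\to M[2j]$ in the derived category. The functor $-\otimes_{\He}K$ preserves quasi-isomorphisms, so $z_j(M)$ is natural for morphisms in the derived category. It is also compatible with shifts. Consequently $\Ext_S^*(M,M')$ is a graded $R[z]$-module, on which $z_j$ acts by composition with either $z_j(M)$ or $z_j(M')$, and long exact sequences are $R[z]$-linear. For $\Lambda=M=\He$ we obtain the classes $z_j\in\HH^{2j}(\He)$ of the theorem, and the actions just defined are the usual actions of these classes.

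Let $U\subseteq S$. By (b), the map $1\otimes\iota\colon M'\otimes_{\He_U}K^U\to M'\otimes_{\He}K$ commutes with $1\otimes\mu$ and $1\otimes\zeta_j$. Hence $z_j(M')$ restricts to $z_j(M'_U)$. The latter is zero if $j$ exceeds the rank of every finite parabolic subgroup of $W_U$, for then $K^U_{2j}=0$. It follows that the Eckmann--Shapiro isomorphism
\begin{equation}\label{shapiro}
\Ext_S^*(Q\otimes_{\He_U}\He,M')\cong\Ext_U^*(Q,M'_U)
\end{equation}
is $R[z]$-linear for every module $Q$ over $\He_U$.

Parts (1) and (2) of Theorem \ref{main-thm} are the cases $\Lambda=M=\He$ and $\Lambda=R$ of the next proposition.

\begin{pro}\label{induction}
Let $M$ and $M'$ be modules over $\He$. If $M$ is finitely generated and projective over $\Lambda$, and $M'$ is finitely generated over $R$, then $\Ext_S^*(M,M')$ is finitely generated over $R[z]$.
\end{pro}
\begin{proof}
We use induction on $|S|$. If $S=\varnothing$, then $\Ext^*_S(M,M')=\Hom_\Lambda(M,M')$ is finitely generated over $R$. Assume $S\neq\varnothing$.

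Call a module \emph{properly induced} if it is a finite direct sum of modules $Q\otimes_{\He_I}\He$, where $I\subsetneq S$ is spherical and $Q$ is finitely generated and projective over $\Lambda$. If $Y$ is properly induced, then $\Ext_S^*(Y,M')$ is finitely generated over $R[z]$, by \eqref{shapiro} and the induction hypothesis. Since $R[z]$ is Noetherian, the same holds if $Y$ is a bounded complex of properly induced modules.

If $W$ is infinite, then every spherical subset is proper. By Lemma \ref{basis}(2), $M\otimes_{\He}X$ is then a bounded complex of properly induced modules. It is quasi-isomorphic to $M$, and we are done.

Suppose that $W$ is finite, so that $N=|S|$. Let $Y$ be the subcomplex of $M\otimes_{\He}K$ formed by the terms of degree less than $2N$. These terms are sums of modules
\[
M\otimes_{\He}A_J\otimes_{\He}A_I\qquad\text{with }(J,I)\neq(S,S).
\]
If $I\neq S$, such a module is properly induced, because $M\otimes_{\He}A_J$ is a finite direct sum of copies of $M$ over $\Lambda$. If $I=S$, it is the twist of $M^{\theta_J}\otimes_{\He_J}\He$ by the automorphism $\theta_S$. This automorphism interchanges $\He_J$ and $\He_{J'}$, where $J'=w_SJw_S$, so the twist is induced from $\He_{J'}$ and is again properly induced. Thus $\Ext_S^*(Y,M')$ is finitely generated.

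By (c), the map $1\otimes\zeta_N$ is onto and has kernel $Y$. So there is a distinguished triangle $Y\to M\to M[2N]$ whose second map is $z_N(M)$. Writing $E=\Ext_S^*(M,M')$, we obtain an $R[z]$-linear embedding
\begin{equation}\label{gysin}
E/z_NE\hookrightarrow\Ext_S^*(Y,M').
\end{equation}
Hence $E/z_NE$ is finitely generated. Since $E$ vanishes in negative degrees and $z_N$ has positive degree, homogeneous lifts of generators of $E/z_NE$ generate $E$.
\end{proof}

\subsection{Proof of Claim \ref{claim1}}
Let $I$ and $J$ be spherical with $|I|=|J|=j$. By Lemmas \ref{theta} and \ref{basis}(2), the formula
\begin{equation}\label{zeta}
\zeta_j(a\omega_Jh\otimes\omega_Ib)=a\,\varphi(h)\,b\qquad(a,h,b\in\He)
\end{equation}
defines a bimodule map $A_J\otimes_{\He}A_I\to\He$ whenever $\varphi\colon\He\to\He$ is an $R$-linear map with
\begin{equation}\label{equivariance}
\varphi(h'hh'')=\theta_J(h')\,\varphi(h)\,\theta_I(h'')\qquad(h'\in\He_J,\ h''\in\He_I).
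\end{equation}
Now $\He$ is the direct sum of the $(\He_J,\He_I)$-bimodules $\He_JT_d\He_I$, where $d$ runs over the shortest double coset representatives. If $d\in C(J,I)$, the summand is $\He_JT_d$, and we put
\[
\varphi(h'T_d)=\sgn_I(d)\,\theta_J(h')\,T_d\qquad(h'\in\He_J).
\]
On all the other summands we put $\varphi=0$. For $d\in C(J,I)$, the isomorphism $\gamma\colon\He_I\to\He_J$ given by $T_y\mapsto T_{dyd^{-1}}$ satisfies $T_dh''=\gamma(h'')T_d$ and $\gamma\theta_I=\theta_J\gamma$. Hence \eqref{equivariance} holds.

We have thus defined $\zeta_j$ on $X_j\otimes_{\He}X_j$. It is the bimodule map whose values on generators are
\begin{equation}\label{zeta-gen}
\zeta_j(\omega_JT_d\otimes\omega_I)=
\begin{cases}
\sgn_I(d)\,T_d & d\in C(J,I)\\
0 & d\notin C(J,I),
\end{cases}
\end{equation}
where $d$ is shortest in $W_JdW_I$. We extend it by zero to the other summands of $K_{2j}$.

Property (b) is clear from \eqref{zeta-gen}. If $W$ is finite, then $K_{2N}=A_S\otimes_{\He}A_S$ is the free left module on $\omega_S\otimes\omega_S$, and $\zeta_N$ sends this element to $1$. This proves (c). Property (a) amounts to the following two lemmas.

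\begin{lem}\label{left}
$\zeta_j(\partial x\otimes y)=0$ for $x\in X_{j+1}$ and $y\in X_j$.
\end{lem}
\begin{proof}
Since $\partial$ and $\zeta_j$ are bimodule maps, we may assume first that $y=\omega_I$, and then that $x=b_\tau$ with $\tau\in W_L\backslash W$ and $|L|=j+1$. By Lemma \ref{basis}(3) and \eqref{zeta},
\[
\zeta_j(\partial b_\tau\otimes\omega_I)=\sum_{\substack{J\subset L\\|J|=j}}[L:J]\sum_{\sigma\in W_J\backslash\tau}(-1)^{\ell(d)}\,T_{m_\tau m_\sigma^{-1}}\,\varphi(T_d),
\]
where $d$ is the shortest element of $\sigma$. A term vanishes unless $d\in C(J,I)$. In that case $\varphi(T_d)=\sgn_I(d)T_d$ and $m_\sigma=w_Jd=dw_I$. By \eqref{length}, the lengths add in the factorization $m_\tau=(m_\tau m_\sigma^{-1})\cdot d\cdot w_I$, so
\[
T_{m_\tau m_\sigma^{-1}}T_d=T_{m_\tau w_I}.
\]
This element does not depend on $(J,d)$. Hence $\zeta_j(\partial b_\tau\otimes\omega_I)$ is $T_{m_\tau w_I}$ times the sum in Lemma \ref{two-facets}, which is zero.
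\end{proof}

\begin{lem}\label{right}
$\zeta_j(x\otimes\partial y)=0$ for $x\in X_j$ and $y\in X_{j+1}$.
\end{lem}
\begin{proof}
Define an involution of $\He\otimes\He$ by $(a\otimes b)^*=b^*\otimes a^*$, so that $(a\xi b)^*=b^*\xi^*a^*$. The element $\omega_I$ is a signed sum over the factorizations of the involution $w_I$, and inverting the factorizations gives $\omega_I^*=(-1)^{\ell(w_I)}\omega_I$. Thus $*$ preserves each $A_I$ and induces an involution of $X$ commuting with $\partial$. We claim that
\[
\zeta_j(x\otimes y)^*=\zeta_j(y^*\otimes x^*)\qquad(x,y\in X_j).
\]
It suffices to check this for $x=\omega_JT_d$ and $y=\omega_I$, with $d$ shortest in $W_JdW_I$. Then
\[
y^*\otimes x^*=(-1)^{\ell(w_I)+\ell(w_J)}\,\omega_IT_{d^{-1}}\otimes\omega_J.
\]
We have $d\in C(J,I)$ if and only if $d^{-1}\in C(I,J)$, and in this case $\ell(w_I)=\ell(w_J)$ and $\sgn_I(d)=\sgn_J(d^{-1})$. So the claim follows from \eqref{zeta-gen}. For $x$ and $y$ as in the lemma, we conclude that $\zeta_j(x\otimes\partial y)^*=\zeta_j(\partial(y^*)\otimes x^*)=0$ by Lemma \ref{left}.
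\end{proof}

This completes the proof of Claim \ref{claim1}, and hence of Theorem \ref{main-thm}.

\begin{rem}\label{base-change}
The complex $K$ and the maps $\zeta_j$ commute with change of the ring $R$. Thus the classes $z_j$ for all the Hecke algebras of $W$ are specializations of classes defined over the polynomial ring $\Z[u_s,v_s]$.
\end{rem}

\section{Support varieties and vanishing ranges}\label{sec-consequences}
In this final section $R=\F$ is a field.

\subsection{Support varieties}
For a finite dimensional $\He$-module $M$, let $\V(M)\subseteq\Spec\F[z]$ be the support of the $\F[z]$-module $\Ext^*_{\He}(M,M)$. It is the closed cone defined by the kernel of $\F[z]\to\Ext_{\He}^*(M,M)$. This kernel annihilates $\Ext_{\He}^*(M,Q)$ and $\Ext_{\He}^*(Q,M)$ for every module $Q$. For a spherical subset $I$, we regard $\V(M_I)$ as a subset of the same space, on which $z_j$ vanishes for $j>|I|$. The following is an analogue of Quillen's stratification \cite{quillen}, with finite parabolic subgroups in place of elementary abelian subgroups.

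\begin{pro}\label{strata}
For $0\leq j\leq N$, we have
\[
\V(M)\cap\{z_{j+1}=\cdots=z_N=0\}=\bigcup_{\substack{I\text{ \rm spherical}\\|I|\leq j}}\V(M_I).
\]
\end{pro}
\begin{proof}
The isomorphism \eqref{shapiro} with $Q=M_I$ and $M'=M$ shows that $\V(M_I)\subseteq\V(M)$. This gives one inclusion.

It also follows from \eqref{shapiro} that, for a bounded complex $Y$ of properly induced modules, $\Ext_{\He}^*(Y,M)$ is supported in the union of the $\V(M_I)$ with $I\subsetneq S$ spherical. By the proof of Proposition \ref{induction}, this union contains $\V(M)$ if $W$ is infinite. By \eqref{gysin}, it contains $\V(M)\cap\{z_N=0\}$ if $W$ is finite and nontrivial.

In particular, a point of the left hand side lies in $\V(M_I)$ for some spherical $I$. Choose $I$ minimal. If $|I|>j$, then $z_{|I|}$ vanishes at the point, and the preceding paragraph applied to $\He_I$ contradicts minimality.
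\end{proof}

Recall that the \emph{complexity} of $M$ is the least $c\geq0$ such that the $k$-th term of its minimal projective resolution has dimension $O(k^{c-1})$.

\begin{cor}\label{projective}
Suppose that $W$ is finite and $M\neq0$. Then the complexity of $M$ equals $\dim\V(M)$, and hence is at most the rank of $W$. Moreover, the following are equivalent:
\begin{enumerate}
\item $M$ is projective.
\item $\Ext^k_{\He}(M,M)=0$ for all large $k$.
\item $z_{|I|}(M_I)$ is nilpotent for every nonempty $I\subseteq S$.
\end{enumerate}
\end{cor}
\begin{proof}
The complexity is the rate of growth of $\Ext_{\He}^*(M,\He/\rad\He)$. By Theorem \ref{main-thm}, this is the dimension of its support. The support is contained in $\V(M)$, and a composition series of $M$ gives the reverse inclusion. This proves the first assertion.

Since $\He$ is self-injective, $M$ is projective if and only if it has complexity zero, that is, if and only if $\V(M)$ is the origin. The latter is equivalent to (2) by finite generation. Clearly (1) implies (3). Conversely, suppose that $\V(M)$ has a point other than the origin, and let $z_j$ be the last coordinate not vanishing there. By Proposition \ref{strata} the point lies in some $\V(M_I)$ with $|I|\leq j$. Then $|I|=j$, and $z_j(M_I)$ is not nilpotent.
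\end{proof}

\subsection{The trivial module}
From now on $u_s=q_s-1$ and $v_s=q_s$, as in Theorem \ref{vanishing-thm}. Besides the trivial module $\F$, we have the sign module $\varepsilon$, on which every $T_s$ acts as $-1$. For a spherical subset $I$, twisting by $\theta_I$ interchanges the two.

The element $x_I=\sum_{w\in W_I}T_w$ spans the solutions $h\in\He_I$ of the equations $hT_s=q_sh$ $(s\in I)$, and $x_I\He\cong\F\otimes_{\He_I}\He$. Since $\chi(x_I)=W_I(q)$, the trivial module is projective over $\He_I$ if and only if $W_I(q)\neq0$.

\begin{pro}\label{dimension}
Suppose that all $q_s$ are equal to $q$. For spherical $I$, let $a(I)$ be the multiplicity of $q$ as a root of $\sum_{w\in W_I}t^{\ell(w)}\in\F[t]$. Then $\dim\V(\F)\leq\max_Ia(I)$.
\end{pro}
\begin{proof}
By Proposition \ref{strata} we may assume that $W$ is finite. We use induction on $|S|$, the case $S=\varnothing$ being clear. For $I\subsetneq S$, the quotient of the polynomials attached to $S$ and $I$ is $\sum_dt^{\ell(d)}$, where $d$ runs over the shortest representatives of $W_I\backslash W$.

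If $a(I)=a(S)$ for some $I\subsetneq S$, then the composite $x_S\He\subseteq x_I\He\to\F$, where the second map sends $x_I$ to $1$, sends $x_S$ to $\sum_dq^{\ell(d)}\neq0$. So $\F$ is a direct summand of $\F\otimes_{\He_I}\He$, and $\V(\F)\subseteq\V(\F_I)$ by \eqref{shapiro}. Otherwise $a(I)<a(S)$ for all $I\subsetneq S$. Then the intersection of the cone $\V(\F)$ with $\{z_N=0\}$ has dimension at most $a(S)-1$, by Proposition \ref{strata}. In both cases $\dim\V(\F)\leq a(S)$.
\end{proof}

\begin{rem}
If $\F$ has characteristic zero and $q$ has order $e\geq2$, then $a(I)$ is the number of degrees of $W_I$ divisible by $e$ (see Appendix). The bound is attained in type $A$ by \cite{bem}. We do not know whether it is always attained in characteristic zero.
\end{rem}

\subsection{Proof of Theorem \ref{vanishing-thm}}
The following lemma extends a vanishing result of Akita and Liu \cite{akita-liu} for the sign module of a finite $p$-free Coxeter group.

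\begin{lem}\label{sign}
Let $I\neq\varnothing$ be spherical. Then $\Ext^k_{\He_I}(\varepsilon,\F)=0$ if $k\leq r-2$ or $|I|<r$.
\end{lem}
\begin{proof}
Under the identification $\varepsilon\otimes_{\He_I}(\He_I\otimes\He_I)=\He_I$, the element $\omega_J$ becomes $\pm x_J$. Hence the resolution $\varepsilon\otimes_{\He_I}X^I$ of $\varepsilon$ consists of the modules $x_J\He_I$ $(J\subseteq I)$ in degree $|J|$, and its differential is the alternating sum of the inclusions. For $|J|<r$, the module $x_J\He_I$ is projective, and the restriction of $\chi$ is a basis of $\Hom_{\He_I}(x_J\He_I,\F)$. So, in degrees less than $r$, applying $\Hom_{\He_I}(-,\F)$ gives the augmented cochain complex of the simplex with vertex set $I$. That complex is exact, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing-thm}]
The resolution $\F\otimes_{\He}X$ of $\F$ has terms $\varepsilon\otimes_{\He_I}\He$, so there is a spectral sequence
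\[
E_1^{i,k}=\bigoplus_{\substack{I\text{ spherical}\\|I|=i}}\Ext^k_{\He_I}(\varepsilon,\F)\Rightarrow\Ext_{\He}^{i+k}(\F,\F).
\]
By Lemma \ref{sign}, a nonzero term other than $E_1^{0,0}$ has $i\geq r$ and $k\geq r-1$. This proves the vanishing.

Suppose that $r$ is finite, and choose a spherical $J$ with $|J|=r$ and $W_J(q)=0$. The trivial module is not projective over $\He_J$, but it is projective over $\He_I$ for every $I\subsetneq J$. By Corollary \ref{projective}, $z_r(\F_J)$ is not nilpotent. It is the restriction of $z_r(\F)\in\Ext_{\He}^{2r}(\F,\F)$, which is therefore nonzero.

To treat the degree $2r-1$, let $\mathcal{O}=\F[t]_{(t)}$, and let $\He'$ be the Hecke algebra over $\mathcal{O}$ with parameters $q_s+t$. The terms of the resolution $\mathcal{O}\otimes_{\He'}X$ are induced from finitely generated modules over the Noetherian algebras $\He'_I$, so $\Ext^*_{\He'}(\mathcal{O},\mathcal{O})$ commutes with localization. Each $W_I(q+t)$ is a monic polynomial in $t$, and so is nonzero in $\F(t)$. Applying the vanishing statement over $\F(t)$, we see that $\Ext^{2r}_{\He'}(\mathcal{O},\mathcal{O})$ is a torsion module. It is nonzero, because $z_r(\mathcal{O})$ reduces to $z_r(\F)$ by Remark \ref{base-change}. Hence multiplication by $t$ on it is not injective. The long exact sequence of $0\to\mathcal{O}\to\mathcal{O}\to\F\to0$ now gives
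\[
\Ext^{2r-1}_{\He}(\F,\F)\cong\Ext^{2r-1}_{\He'}(\mathcal{O},\F)\neq0.\qedhere
\]
\end{proof}

\begin{rem}
Let $p$ be an odd prime, $\F=\Z/p$ and $q_s=1$. Then $r$ is the least rank of a finite parabolic subgroup of order divisible by $p$, and the table in Appendix shows that $r\geq p-1$ when $W$ is $p$-free. The integral homology groups of $W$ are finitely generated, so Theorem \ref{vanishing-thm} and the universal coefficient theorem recover \cite[Theorem 1.1]{akita}.
\end{rem}

\section*{Appendix}
For a finite Coxeter group with degrees $d_1,\dots,d_n$, one has
\[
\sum_{w\in W}t^{\ell(w)}=\prod_{i=1}^n(1+t+\cdots+t^{d_i-1})
\]
\cite[\S3.15]{humphreys}. For equal parameters, the numbers $r$ and $a(I)$ can therefore be read from the following table of degrees of the finite irreducible Coxeter groups.
\[
\begin{array}{cl}
\text{type} & \text{degrees}\\ \hline
A_n & 2,3,\dots,n+1\\
B_n & 2,4,\dots,2n\\
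D_n & 2,4,\dots,2n-2,\ n\\
E_6 & 2,5,6,8,9,12\\
E_7 & 2,6,8,10,12,14,18\\
E_8 & 2,8,12,14,18,20,24,30\\
F_4 & 2,6,8,12\\
H_3 & 2,6,10\\
H_4 & 2,12,20,30\\
I_2(m) & 2,m
\end{array}
\]

\end{document}
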